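\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\hh}{{\mathrm H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{The Severi problem for the Hitchin system in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve of gonality at least five, and in every rank and geometric genus, we show that the irreducible components of the Severi varieties of spectral curves are classified by the maximal \'etale subcover of the normalization.
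\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

The Severi problem asks for the irreducible components of the space of integral curves of given class and geometric genus on a surface. Harris \cite{Ha86} solved it for the plane. On surfaces with a holomorphic symplectic form, the results which reach low genus concern primitive classes: see \cite{Za22} for general abelian surfaces and \cite{BL21} for general K3 surfaces. A divisible class contains nonreduced curves. These appear on the boundary of the Severi varieties, where deformation theory says little about them.

The basic example of a divisible class on a symplectic surface is a multiple of the zero section in the cotangent bundle of a curve. Let $\Sigma$ be a smooth projective curve of genus $h\geq 2$, and let $n\geq 2$. A point of the Hitchin base \cite{Hi87}
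$$A=\bigoplus_{i=1}^n \hh^0(K_\Sigma^{i})$$
defines a spectral curve $y^n+a_1y^{n-1}+\cdots+a_n=0$ in $T^*\Sigma$, of arithmetic genus $n^2(h-1)+1$. If $\Sigma$ lies on a K3 surface, this family is a degeneration of the linear system $|n\Sigma|$ \cite{DEL97}. Let $V_g\subset A$ be the locus of integral spectral curves of geometric genus $g$. These loci are the $\delta$-strata of the Hitchin base. Their dimensions enter into the support theorems for the Hitchin fibration \cite{Ng10, CHM21}, and they lie under its critical loci \cite{Hi19}.

We determine their irreducible components.

The normalization $C$ of a member of $V_g$ is a degree $n$ cover of $\Sigma$ with
$$r=2g-2-n(2h-2)$$
ramification points, counted with multiplicity. The image of $\pi_1(C)$ defines the largest \'etale cover $\theta:\Sigma'\to\Sigma$ through which $C\to\Sigma$ factors. We call $\theta$ the \emph{type} of the curve, and write $V_g(\theta)\subset V_g$ for the locus of curves of type $\theta$. By simultaneous normalization \cite{Te80}, the type is constant on each irreducible component of $V_g$. Let $\Theta_g$ be the set of isomorphism classes of connected \'etale covers $\theta$ of $\Sigma$ with
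$$\deg\theta \mid n \qquad\text{and}\qquad \deg\theta\leq\frac{n^2(h-1)}{g-1}.$$

\begin{thm}\label{thm: main}
Let $\Sigma$ be any smooth projective curve of gonality at least $5$, let $n\geq2$, and let $n(h-1)+1<g\leq n^2(h-1)+1$. Then
$$V_g=\bigsqcup_{\theta\in\Theta_g}V_g(\theta),$$
and each $V_g(\theta)$ is nonempty and irreducible of dimension $g$.
\end{thm}

The theorem applies, for instance, to a general curve of any genus $h\geq7$. The remaining value $g=n(h-1)+1$ is elementary. In that case $C\to\Sigma$ is \'etale and a spectral curve is given by a $1$-form on $C$, so there is one component for each connected \'etale cover of degree $n$.

If $\ell$ is the least prime factor of $n$, then in the range of the theorem $V_g$ is irreducible exactly when $g-1>n^2(h-1)/\ell$. In prime rank it is therefore always irreducible. The case $g=n^2(h-1)$ is the irreducibility of the Hitchin discriminant \cite{KP95}. In rank $2$, with $\Sigma$ allowed to vary, the problem is part of the classification of the components of strata of quadratic differentials \cite{La08}. A classification by \'etale covers was obtained for $E\times\mathbb P^1$, with $E$ elliptic, in a restricted range of degrees \cite{Bu14}. We know of no earlier result covering all the strata in higher rank.

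Some hypothesis on $\Sigma$ is necessary. Let $\Sigma$ be the hyperelliptic curve $w^2=p(x)$, with $\deg p=2h+2$, and let $n=2$. For each root $e$ of $p$, the spectral curves with discriminant $(x-\alpha)(x-e)q(x)^2dx^2/p(x)$, where $\deg q\leq h-2$, form a family of dimension $2h$. These are distinct components of $V_{2h}$, all of trivial type. We do not classify the components for curves of gonality at most $4$.

The proof follows the plan of \cite{Ha86}. We show that every component acquires an extra node (Claim \ref{claim: key}), so that it eventually reaches curves which are \'etale over $\Sigma$, and we then move the nodes by monodromy. The second part is short, thanks to the theorem of Gabai and Kazez \cite{GK87}. For the first part, it is easy to make the normalization degenerate, but the limiting spectral curve may be highly nonreduced. Our main tool is a purity statement (Theorem \ref{thm: purity}): if the normalization degenerates anywhere, then it degenerates along a divisor of reduced curves.

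The proof of purity uses two known devices. One is to force branch points to collide in a complete family, as in \cite{Di84}. The other is to separate the sheets of a multiple component by repeatedly centering and rescaling a Weierstrass polynomial, as done over a one-dimensional base in \cite{Ch02} and \cite[\S4]{Za22}. We rescale over the whole Severi variety. The new ingredient is a codimension estimate which survives all the rescalings (Proposition \ref{prop: codim}).

\section{Families of spectral curves}\label{sec: families}

From now on $\Sigma$ has gonality at least $5$, so $h\geq7$. A local coordinate $x$ on $\Sigma$ gives coordinates $(x,y)$ on $T^*\Sigma$ in which the tautological form is $y\,dx$.

\begin{rmk}\label{rmk: gonality}
A smooth connected curve $C$ covering $\Sigma$ also has gonality at least $5$. Hence every effective divisor of degree at most $4$ imposes independent conditions on $\hh^0(K_C)$.
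\end{rmk}

\subsection{First order variations} The arguments in this subsection are standard, cf. \cite{AC81, DS17}. Consider an equisingular family of reduced curves in the $(x,y)$-plane, finite over the $x$-axis. A tangent vector $v$ to the base defines a form $\eta_v=v(y)\,dx$ on the normalization, where $y$ is differentiated at constant $x$. If $u$ is a local parameter on the normalizations and dots denote derivatives at constant $u$, then
\begin{equation}\label{eqn: variation}
\eta_v=\dot y\,dx-\dot x\,dy .
\end{equation}
Thus $\eta_v$ is holomorphic. It vanishes only if the curve is stationary to first order, and for spectral curves it does not depend on the choice of $x$. On a branch which has constant multiplicity $k$ at a moving point $P=(x_P,y_P)$, we get
\begin{equation}\label{eqn: point}
\eta_v\equiv \dot y_P\,dx-\dot x_P\,dy \pmod{u^{2k-1}du}.
\end{equation}
At a moving ramification point $x=b+u^w$, we get
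\begin{equation}\label{eqn: ram}
\eta_v\equiv-\dot b\,dy\pmod{u^{w-1}du}.
\end{equation}

\begin{lem}\label{lem: dimension}
Let $N\subset A$ be irreducible, let $Y$ be its general member, and let $C$ be the (possibly disconnected) normalization of $Y_{\rm red}$. Then $\dim N\leq h^0(K_C)$. If equality holds, then $Y_{\rm red}$ is nodal and $C\to\Sigma$ is simply branched. Every component of $V_g$ has dimension $g$.
\end{lem}

\begin{proof}
The map $v\mapsto\eta_v$ embeds $T_YN$ in $\hh^0(K_C)$. Suppose that it is onto. By \eqref{eqn: point}, a singular branch, two tangent branches, or three branches through a point would give one, two, or three points imposing dependent conditions on $\hh^0(K_C)$. By \eqref{eqn: ram}, nonsimple branching would give a divisor of degree $2$ imposing dependent conditions. Remark \ref{rmk: gonality} excludes all of these. Finally, the equigeneric locus in the versal deformation of a plane curve singularity has pure codimension $\delta$ \cite{DH88}, so the components of $V_g$ have dimension at least $g$.
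\end{proof}

\subsection{Smoothing nodes}\label{ssec: smoothing} Let $Y$ be a nodal spectral curve. Each node $e$ is preserved along a local hypersurface $\{\tau_e=0\}\subset A$. Under the identification $T_YA=\hh^0(\omega_Y)$, the differential $d\tau_e$ is a nonzero multiple of the residue at $e$. For a set $E$ of nodes, let $C_E$ be the normalization of $Y$ at the nodes \emph{outside} $E$. If $C_E$ is connected, then the germ
$$\{\tau_e=0\text{ for all }e\notin E\}$$
is smooth, with tangent space $\hh^0(\omega_{C_E})$.

If $Y$ is integral, then all the $d\tau_e$ are independent. The germ above then lies in the closure of a unique component of $V_g$, where $g=p_a(C_E)$. We denote this component by $V(Y,E)$. Its type is given by the image of $\pi_1(C_E)$ in $\pi_1(\Sigma)$, and it does not change when $(Y,E)$ varies equisingularly.

\begin{rmk}\label{rmk: transport}
The nodal curves in a component of a Severi variety form a connected set, so we may carry nodes along paths in it. Hence, if $Y$ is a nodal member of $V(Y',E')$, then every $V(Y,E)$ equals $V(Y',E'')$ for some $E''\supset E'$. Likewise, if $V(Y,E_1)=V(Y',E')$ and $E\supset E_1$, then $V(Y,E)=V(Y',E'')$ for some $E''\supset E'$.
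\end{rmk}

\subsection{Comparison with Hurwitz spaces} Let $r>0$. We call a component $V$ of $V_g$ \emph{dominant} if the branch divisor map $V\to\mathrm{Sym}^r\Sigma$ is dominant. Let $R\subset C$ be the ramification divisor of a general member. By \eqref{eqn: ram}, the differential of this map is the restriction $\hh^0(K_C)\to \hh^0(K_C|_R)$. So $V$ is dominant if and only if $h^0(\mathcal O_C(R))=1$. In particular, \emph{every component with $r=2$ or $r=4$ is dominant}.

We use the theorem of Gabai and Kazez in the following form (\cite{GK87}; see \cite[\S1.1]{Bu14}). \emph{Let $\Sigma'$ be a smooth projective curve. The connected simply branched covers of $\Sigma'$ of given degree, with $r>0$ branch points, which factor through no nontrivial \'etale cover, form an irreducible family.} Consequently, the simply branched covers of $\Sigma$ of degree $n$, genus $g$ and type $\theta$ form an irreducible family $H_g(\theta)$.

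\begin{lem}\label{lem: dominant}
For each $\theta$, at most one component of $V_g$ of type $\theta$ is dominant.
\end{lem}

\begin{proof}
Over a dense open subset of $H_g(\theta)$, the spaces $\hh^0(C,f^*K_\Sigma)$ attached to the covers $f:C\to\Sigma$ form a vector bundle. The sections which map $C$ birationally onto a spectral curve form an open subset of this bundle. Its image in $V_g$ is irreducible and contains the general member of every dominant component of type $\theta$.
\end{proof}

\subsection{The standard components} Let $\theta:\Sigma'\to\Sigma$ be a connected \'etale cover of degree $k$, where $n=kd$ and $d\geq2$. Fix an \'etale cover $C_\theta\to\Sigma'$ of degree $d$ with monodromy group $S_d$. One exists because $\pi_1(\Sigma')$ surjects onto a free group of rank $2$. A general form $\omega\in \hh^0(K_{C_\theta})$ maps $C_\theta$ birationally onto a spectral curve $Y_\theta$, which is nodal by Lemma \ref{lem: dimension}. We call a node $e$ of $Y_\theta$ \emph{internal} if its preimages $q_e,q_e'$ have the same image in $\Sigma'$.

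\begin{lem}\label{lem: monodromy}
The curve $Y_\theta$ has $n(d-1)(h-1)$ internal nodes, and the monodromy on them as $\omega$ varies is the full symmetric group. For any $n$ of them, the functionals $\eta\mapsto\eta(q_e)-\eta(q'_e)$ on $\hh^0(K_{C_\theta})$ are independent.
\end{lem}

\begin{proof}
The complement $B$ of the diagonal in $C_\theta\times_{\Sigma'}C_\theta$ is a smooth connected projective curve. The internal nodes are the zeros of $p_1^*\omega-p_2^*\omega$ on $B$, up to the involution $\iota$ which exchanges the factors. This gives their number.

The forms $p_1^*\eta-p_2^*\eta$ span a space of dimension $(n-k)(h-1)>n$. By Remark \ref{rmk: gonality}, they define an injective morphism from $B/\iota$ to projective space. The internal nodes are a general hyperplane section of its image. Both assertions now follow from the uniform position and general position theorems \cite[Ch. III, \S1]{ACGH}.
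\end{proof}

Let $E$ be a set of $r/2>0$ internal nodes. By Lemma \ref{lem: monodromy}, such a set exists exactly when $\theta\in\Theta_g$, and the \emph{standard component}
$$V_g^\theta:=V(Y_\theta,E)$$
does not depend on $E$. The image of $\pi_1(C_E)$ lies in $\pi_1(\Sigma')$ and strictly contains the maximal subgroup $\pi_1(C_\theta)$. Hence $V_g^\theta$ has type $\theta$. Adding a node which is not internal to $E$ enlarges this image, so it lowers the degree of the type.

\begin{rmk}\label{rmk: small r}
If $0<r\leq 2n$, then $V_g^\theta$ exists for every $\theta$ whose degree is a proper divisor of $n$. By Lemma \ref{lem: dominant}, every component with $r=2$ or $r=4$ is therefore standard.
\end{rmk}

\subsection{Reduction of Theorem \ref{thm: main} to Claim \ref{claim: key}}

\begin{claim}\label{claim: key}
If $r>0$, then every component of $V_g$ has the form $V(Y,\{e\})$, where $Y$ is an integral nodal spectral curve of geometric genus $g-1$.
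\end{claim}

Note that the standard components have this form.

\begin{proof}[Proof of Theorem \ref{thm: main} assuming Claim \ref{claim: key}]
We must show that every component $V$ of $V_g$ is standard. Apply the claim repeatedly until $r=2$. By Remarks \ref{rmk: transport} and \ref{rmk: small r}, we obtain $V=V(Y_\theta,E)$ for some $\theta$ and some $E$ containing an internal node $e$. Choose such a presentation with $\deg\theta$ minimal.

Suppose that $e'\in E$ is not internal. Then $V(Y_\theta,\{e,e'\})$ has a type $\theta'$ of smaller degree. It has $r=4$, so it is standard. Remark \ref{rmk: transport} then gives $V=V(Y_{\theta'},E')$, where $E'$ contains internal nodes of $Y_{\theta'}$. This contradicts minimality. So all nodes in $E$ are internal, and $V=V_g^\theta$.
\end{proof}

It remains to prove Claim \ref{claim: key}. In \S\ref{sec: limits} we estimate the codimension of loci along which the normalization degenerates. In \S\ref{sec: purity} we deduce purity, and then the claim.

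\section{Limits of spectral curves}\label{sec: limits}

Fix a component $V$ of $V_g$ with $r>0$. Its closure $\ol V\subset A$ is invariant under scaling $y$. Let $V^\circ\subset V$ be a smooth, dense, scaling invariant open subset on which the curves are nodal, their normalizations $C$ are simply branched over $\Sigma$, and $v\mapsto\eta_v$ is an isomorphism onto $\hh^0(K_C)$. We write $\partial_\eta$ for the tangent vector corresponding to $\eta$, so that $\partial_\eta y=\eta/dx$.

\subsection{Arcs and limit curves}\label{ssec: arcs} An \emph{arc} is a holomorphic map from a disc $\Delta$, with coordinate $\ep$, to $\ol V$, which sends the punctured disc into $V^\circ$. Its \emph{center} is the image of $0$. We shrink $\Delta$ and make finite base changes without comment.

The covers $C_\ep\to\Sigma$ extend to a family of stable maps. Its Stein factorization is a normal surface $\CC$, finite and flat over $\Sigma\times\Delta$, on which $y$ is holomorphic. The central fiber $C_0$ is reduced and connected, of arithmetic genus $g$. We call it the \emph{limit curve}. Its points are the connected components of the fibers of the limiting stable map, and its singular points are the components which contain a node. We need two further standard facts.

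First, let $Q\in C_0$ have $L$ branches and $\delta$-invariant $\delta$. The part of $C_\ep$ near $Q$ is connected, with $L$ boundary circles and genus $\gamma=\delta-L+1$ \cite{BG80}. It is a disc if and only if $Q$ is smooth. If a function on $\CC$ has local degree $M$ on $C_0$ at $Q$, then by Riemann--Hurwitz the number of its critical points on $C_\ep$ which tend to $Q$ is
\begin{equation}\label{eqn: critical}
2\delta+M-L\quad\begin{cases}=M-1&\text{if $Q$ is smooth,}\\ \geq M&\text{if $Q$ is singular.}\end{cases}
\end{equation}

Second, every section of $\omega_{C_0}$ extends to a section $\eta$ of $\omega_{\CC/\Delta}$. Let $D\subset\Sigma$ be a coordinate disc. By duality for finite flat maps,
\begin{equation}\label{eqn: trace}
\tr(\phi\,\eta/dx)\text{ is holomorphic on }D\times\Delta
\end{equation}
for every holomorphic function $\phi$ on the preimage of $D\times\Delta$.

\subsection{Rescalings}

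\begin{defn}\label{defn: rescaling}
A \emph{rescaling} consists of the following data.
\begin{enumerate}
\item A connected normal complex space $T$ of dimension $g$, a holomorphic function $\sigma\not\equiv0$ on $T$, and a holomorphic map $T\to\ol V$ with discrete fibers on $\{\sigma\neq0\}$.
\item A holomorphic map $\psi$ from $T$ to an affine space, with discrete fibers.
\item A coordinate disc $D\subset\Sigma$, a function $s\in\mathcal O(D\times T)$, and a monic polynomial $G\in\mathcal O(D\times T)[z]$. Where $\sigma\neq0$, the substitution $z=(y-s)/\sigma$ turns $G$ into a factor of the equation of the spectral curve.
\end{enumerate}
Arcs in $T$ are required to send the punctured disc into the locus where $\sigma\neq0$ and $T\to V^\circ$ is a local isomorphism. We impose the following condition: for every arc in $T$ and every section $\eta$ of $\omega_{\CC/\Delta}$,
\begin{equation}\label{eqn: bounded}
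\sigma\,\partial_\eta\psi,\quad \partial_\eta\sigma\quad\text{and}\quad\partial_\eta s\quad\text{are bounded as }\ep\to0.
\end{equation}
Here and below, bounds are locally uniform in $x$.
\end{defn}

The \emph{trivial} rescaling over $D$ has $T$ the normalization of $\ol V$, $\sigma=1$, $s=0$, $G$ the spectral equation, and $\psi$ the map to $A$. It satisfies \eqref{eqn: bounded} by \eqref{eqn: trace}.

For $t\in T$, let $Z_t=\{G_t=0\}\subset D\times\cc$. Along an arc, the roots of $G$ select an open and closed subset of $\CC|_D$, since $\CC$ is normal. We call it the \emph{$G$-part}. The function $z$ is holomorphic on it.

\begin{defn}
A pair $(t,P)$ with $P\in Z_t$ is \emph{degenerate} if, for some arc centered at $t$, the $G$-part of the limit curve has a singular point $Q$ with $(x,z)(Q)=P$. Its \emph{thickness} is the largest multiplicity with which a branch through $P$ occurs in the divisor $Z_t$.
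\end{defn}

\begin{lem}\label{lem: bubble}
Let $(t,P)$ be degenerate of thickness $m$, and suppose that $(Z_t)_{\rm red}$ is \'etale over $D$ at $P$. Then some rescaling has a degenerate pair of thickness less than $m$.
\end{lem}

\begin{proof}
The Weierstrass factor of $G$ at $P$ has degree $m$, and $m\geq2$ because the limit curve is singular. After shrinking $D$ and $T$, write this factor as
$$w^m+c_2w^{m-2}+\cdots+c_m,\qquad w=z-s_1,$$
where $s_1$ is the mean of its roots. Let $c_{jk}\in\mathcal O(T)$ be the Taylor coefficients of $c_j$ in $x$. By noetherianity, finitely many of them suffice to write each $c_j$ as $\sum_k c_{jk}\phi_{jk}$ with $\phi_{jk}$ holomorphic. We keep only these.

Blow up the ideal generated by the $c_{jk}^{m!/j}$, and lift the given arc. Near its center, one of these functions, say $c_{il}^{m!/i}$, generates the ideal. Adjoin $\lambda$ with $\lambda^i=c_{il}$ and normalize. Let $T'$ be a connected neighborhood of the center of the lifted arc. The functions $c_{jk}/\lambda^j$ and $c_j/\lambda^j$ are holomorphic there. Set
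$$\sigma'=\sigma\lambda,\quad s'=s+\sigma s_1,\quad G'=z'^m+\sum_{j\geq2}\frac{c_j}{\lambda^j}z'^{m-j},\quad \psi'=\Big(\psi,\frac{c_{jk}}{\lambda^j}\Big).$$

We verify \eqref{eqn: bounded}. Let $y_1,\dots,y_m$ be the sheets belonging to $G'$. Their mean is $s'$, so $\partial_\eta s'$ is bounded by \eqref{eqn: trace}. Up to sign, $\sigma^jc_j$ is the $j$-th elementary symmetric function of the quantities $y_\alpha-s'=\sigma'z'_\alpha$. Differentiating and using \eqref{eqn: trace} again, we find that $\partial_\eta(\sigma^jc_j)$ is a bounded multiple of $\sigma'^{\,j-1}$. The same then holds for $\partial_\eta(\sigma^jc_{jk})$. Since $\sigma'^{\,i}=\sigma^ic_{il}$, it follows that $\partial_\eta\sigma'$ is bounded. Since $c_{jk}/\lambda^j=\sigma^jc_{jk}/\sigma'^{\,j}$, it follows that $\sigma'\partial_\eta\psi'$ is bounded.

The lifted arc gives a degenerate pair for this rescaling. At its center, $G'$ has no term of degree $m-1$, and $G'\neq z'^m$ because $c_{il}/\lambda^i=1$. So $G'$ is not an $m$-th power there, and the thickness is less than $m$.
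\end{proof}

It will be convenient to treat all limit curves at once. There is a projective, generically finite surjection onto $\ol V$ over which the covers $C\to\Sigma$ extend to a family of stable maps, and their ramification points extend to sections $q_1,\dots,q_r$. Pull it back to $T$ and resolve a dominating component. We obtain a manifold $\wt T$, proper and generically finite over $T$. We write $b_j:\wt T\to\Sigma$ for the branch point under $q_j$. Every arc in $T$ lifts to $\wt T$, and every point of $\wt T$ is the center of an arc. The total space of the family is normal. So the $G$-part is again open and closed over $D\times\wt T$, and $z$ is holomorphic on it.

\subsection{The codimension estimate}

\begin{sit}\label{sit: local}
Fix a rescaling, an arc centered at $t$, and a singular point $Q$ of the $G$-part of $C_0$, lying over $P\in Z_t$. Let $Z_i$ be the reduced branches of $Z_t$ through $P$, and let $m_i$ be the multiplicity of $Z_i$ in $Z_t$. Let $\delta,L,\gamma$ be as in \S\ref{ssec: arcs}. Let $Q_1,\dots,Q_L$ be the points over $Q$ on the normalization $\wt C$ of $C_0$, and let $k_j$ be the smaller of the orders of $x-x(P)$ and $z-z(P)$ at $Q_j$. Put
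$$M=\sum_j k_j\qquad\text{and}\qquad\beta=\sum_i(m_i-1).$$
\end{sit}

Note that $M\geq2$, since $Q$ is singular. Choose a small disc $D_0$ around $x(P)$, such that $C_0$ and $(Z_t)_{\rm red}$ are \'etale over $D_0^*=D_0\setminus\{x(P)\}$, and a disc $D_1\Subset D_0^*$. Let $z_\alpha$ be the roots of $G$ over $D_1$ whose limits lie on the branches $Z_i$. Each of them corresponds to a sheet of $C_0$ over $D_1$.

\begin{defn}
A $1$-form on these sheets is \emph{admissible} if it is the pullback of a holomorphic form on the normalization of $\bigcup Z_i$ which, on each $Z_i$, is congruent to $\kappa\,dx+\kappa'dz$ modulo $u^{2\,\mathrm{mult}_PZ_i-1}du$. The constants $\kappa,\kappa'$ must not depend on $i$. We let $\rho$ be the codimension in $\hh^0(\omega_{C_0})$ of the space of sections whose restriction to these sheets is admissible.
\end{defn}

The forms $z\,dx$ and $\phi(x)dx$, for $\phi$ holomorphic on $D$, are admissible. By the identity principle, an admissible section of $\omega_{C_0}$ is holomorphic at each $Q_j$. Moreover, it agrees with $\kappa\,dx+\kappa'dz$ on the divisor $\sum(2k_j-1)Q_j$.

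\begin{prop}\label{prop: codim}
Let $\wt N\subset\wt T$ be a connected locally closed submanifold along which some section $q_j$ lies at a singular point $Q$ of the $G$-part of the limit curve. Let $g-c$ be the generic rank of $\wt N\to T$. Then a general point of $\wt N$ is the center of an arc for which $\rho\leq c$. If $\sigma$ vanishes on $\wt N$, then $\rho\leq c-1$.
\end{prop}

\begin{proof}
Blow up $\wt N$, and work at a general point of the exceptional divisor. Choose coordinates $(t_1,\dots,t_{g-1},\ep)$ in which this divisor is $\{\ep=0\}$. We may assume that $\sigma$ is $\ep^k$ times a unit, and that the germs $((Z_t)_{\rm red},P)$ are equisingular along the divisor. Our arc is the $\ep$-axis.

To a vector field $v$ along the punctured arc, attach the triple
$$\Big(v(\psi),\ \frac{v(\sigma)}{\sigma},\ \big(v(z_\alpha)\,dx\big)_\alpha\Big).$$
Let $\Lambda$ be the space of limits, as $\ep\to0$, of the triples which converge. Independent limits come from vector fields which are independent for small $\ep$. Hence $\dim\Lambda\leq g$.

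The fields $\partial/\partial t_i$ give elements of $\Lambda$ whose last entries are admissible, by \eqref{eqn: variation} and \eqref{eqn: point}. Their first entries span a space of dimension $g-c$, because $\psi$ has discrete fibers. The field $\ep\,\partial/\partial\ep$ gives the element $(0,k,0)$. So the elements of $\Lambda$ with admissible last entry form a space of dimension at least $g-c$, and at least $g-c+1$ if $k>0$.

Now let $\eta$ be a section of $\omega_{\CC/\Delta}$, and take $v=\sigma\partial_\eta$. Then $v(\sigma)/\sigma=\partial_\eta\sigma$, and
$$v(z_\alpha)\,dx=\eta-(\partial_\eta s)\,dx-(\partial_\eta\sigma)\,z_\alpha dx.$$
By \eqref{eqn: bounded} the triple is bounded, so it converges. The last entry of its limit differs from $\eta|_{C_0}$ by an admissible form. The last entries of $\Lambda$ therefore span at least $\rho$ dimensions modulo admissible forms. Adding the two counts proves the proposition.
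\end{proof}

\begin{rmk}\label{rmk: separating}
Suppose that $Q$ is a node and that $(x,z)$ embeds $C_0$ near $Q$. Then $Q$ does not disconnect $C_0$. Indeed, write $\CC$ locally as $uu'=\ep^k$. The integral of $z\,dx$ over the vanishing cycle is $\pm2\pi i\,\ep^k(J+O(\ep))$, where $J\neq0$ is the Jacobian of $(x,z)$ with respect to $(u,u')$ at $Q$. Hence the global holomorphic form $y\,dx=s\,dx+\sigma z\,dx$ has a nonzero period, and the vanishing cycle does not bound.
\end{rmk}

\begin{prop}\label{prop: rho}
In Situation \ref{sit: local}, we have
$$\rho\geq(h-1)\beta,\qquad\rho\geq M-2+\gamma+(h-3)\beta,\qquad\rho\geq1 .$$
\end{prop}

\begin{proof}
Consider the rational functions on $\wt C$ which agree on any two sheets over $D_1$ whose roots $z_\alpha$ have the same limit. They form a $\cc(\Sigma)$-subalgebra, and so define a factorization $\wt C\to C^\flat\to\Sigma$ through a smooth, possibly disconnected curve. Sheets with the same limit have the same image in $C^\flat$. Therefore $C^\flat$ has degree $n-\beta'$ over $\Sigma$, with $\beta'\geq\beta$.

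Every admissible form in $\hh^0(K_{\wt C})$ comes from $C^\flat$. Suppose that a component of $C^\flat$ has genus $g'$ and degree $n'$ over $\Sigma$, and is covered with total degree $d$. By Riemann--Hurwitz, the genera of the components above it add up to at least $g'+(d-1)(g'-1)\geq g'+(d-1)n'(h-1)$. So $\hh^0(K_{C^\flat})$ has codimension at least $(h-1)\beta'$ in $\hh^0(K_{\wt C})$. This proves the first inequality.

Call a component of $\wt C$ \emph{simple} if it lies over a component of $C^\flat$ with $d=1$. The other components have total degree at most $2\beta'$ over $\Sigma$. Let $C_1,\dots,C_\nu$ be the components of $\wt C$ which contain some $Q_j$, and let $M_i$ and $L_i$ be the contributions of $C_i$ to $M$ and $L$. Note that $M_i\leq\deg(C_i/\Sigma)$. The divisor $\sum(2k_j-1)Q_j$ has degree $2M_i-L_i\leq 2g(C_i)-2$ on $C_i$. By Clifford's theorem, it imposes at least
$$\lceil(2M_i-L_i)/2\rceil\geq M_i-L_i+1$$
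conditions on $\hh^0(K_{C_i})$. Counting only the simple components, we obtain at least $M-L+\nu-2\beta'$ conditions on $\hh^0(K_{C^\flat})$. At most two of them are lost to the constants $\kappa,\kappa'$. So the admissible forms have codimension at least
$$(h-3)\beta'+M-L+\nu-2$$
in $\hh^0(K_{\wt C})$.

The normalization of $C_0$ at $Q$ has at most $\nu$ connected components. Hence the sections of $\omega_{C_0}$ which are holomorphic at all the $Q_j$ have codimension at least $\delta-\nu+1$. This subspace contains $\hh^0(K_{\wt C})$ and all admissible sections. Adding the two codimensions gives the second inequality.

If $\rho=0$, the second inequality gives $M=2$ and $\gamma=0$, so $Q$ is a node and $k_1=k_2=1$. No section of $\omega_{C_0}$ has a residue at $Q$, so $Q$ disconnects $C_0$. The values of these sections at $Q_1,Q_2$ are then arbitrary, so $dx$ and $dz$ are independent on $Q_1+Q_2$. This contradicts Remark \ref{rmk: separating}.
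\end{proof}

\section{Singular limits in codimension one}\label{sec: purity}

\subsection{Purity} Let $\partial V\subset\ol V$ be the set of centers of arcs with singular limit curve. It is the image of the nodal locus of a proper family of stable maps, so it is Zariski closed. It is disjoint from $V^\circ$.

\begin{lem}\label{lem: nonempty}
The set $\partial V$ is nonempty.
\end{lem}

\begin{proof}
Suppose that $V$ is dominant, of type $\theta$. Glue $r/2$ pairs of points of $C_\theta$, each pair lying in a general fiber over $\Sigma'$. The resulting nodal cover is a limit of members of $H_g(\theta)$, obtained by replacing each node with two simple branch points. Since $V^\circ$ dominates $H_g(\theta)$, this cover is the limit along a meromorphic map from a punctured disc to $V^\circ$. Multiplying $y$ by a power of $\ep$ turns this map into an arc.

Suppose that $V$ is not dominant. Then a general member carries a nonconstant $\phi\in \hh^0(\mathcal O_C(R))$. The trace of $\phi$ has no poles, so after subtracting a constant we may assume $\tr\phi=0$. The form $\eta=\phi\,y\,dx$ is holomorphic, and $\partial_\eta a_n=a_n\tr\phi=0$. So the fibers of $a_n:\ol V\to \hh^0(K_\Sigma^n)$ have positive dimension at every point, including the origin. Thus $\ol V$ contains a curve $Y\neq n\Sigma$ which contains the zero section. A limit curve over $Y$ is connected and reducible, hence singular.
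\end{proof}

\begin{thm}\label{thm: purity}
The set $\partial V$ contains a divisor of $\ol V$.
\end{thm}

\begin{proof}
By Lemma \ref{lem: nonempty}, degenerate pairs exist. Let $\mu$ be the least thickness of a degenerate pair in any rescaling, and fix a rescaling in which it is attained.

For a nonempty set $J\subset\{1,\dots,r\}$, let $\wt T_J\subset\wt T$ be the locus where the $q_j$, $j\in J$, all lie at one singular point of the $G$-part of the limit curve, and the resulting pair has thickness $\mu$. Thickness is upper semicontinuous, so $\wt T_J$ is a locally closed analytic set. By \eqref{eqn: critical}, every degenerate pair of thickness $\mu$ comes from some $\wt T_J$.

Choose $J$ and a connected submanifold $\wt N\subset\wt T_J$ so that the generic rank $g-c$ of $\wt N\to T$ is as large as possible. Subject to this, take $|J|$ as large as possible. Let $\tilde t\in\wt N$ be very general, with image $t\in T$. Then $t$ is not in the image of $\wt T_{J'}$ for any $J'\supsetneq J$. Proposition \ref{prop: codim} gives an arc centered at $\tilde t$ with $\rho\leq c$. We use the notation of Situation \ref{sit: local} for this arc, and bound $c$ from above.

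\smallskip
\emph{Step 1: isolating the singular point.} Let $\wt T\to\Gamma\to T\times\Sigma^J$ be the Stein factorization of the map defined by the $b_j$, $j\in J$. The space $\Gamma$ is normal of dimension $g$, and $\wt T\to\Gamma$ is proper and bimeromorphic. Let $o\in\Gamma$ be the image of $\tilde t$. The fiber $F\subset\wt T$ over $o$ is compact and connected.

We claim that at every point of $F$, the $q_j$ with $j\in J$ lie at one singular point of the $G$-part over $P$. The set of points of $F$ with this property is closed and contains $\tilde t$. At such a point, no other ramification point lies at the singular point, by the choice of $t$. Take the connected piece of the family, over a small disc around $x(P)$, which contains the singular point. Its general fiber is connected, is not a disc, and contains exactly the $q_j$ with $j\in J$. At nearby points of $F$, the limit of this piece is connected and unramified away from $x(P)$. So it has a single point over $x(P)$, which is singular. This point maps to $P$, because $z(q_j)$ is continuous and takes finitely many values on $F$. The set is therefore also open, and the claim follows.

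Since $F$ is compact, we may shrink $D_0$ and choose a connected neighborhood $U$ of $o$ with the following property. Over a dense Zariski open set $U^\circ\subset U$, the part of $C$ above $D_0$ has a connected component $S$ whose ramification points are exactly the $q_j$, $j\in J$. As $U^\circ$ is connected, $S$ always has genus $\gamma$ and $L$ boundary circles.

\smallskip
\emph{Step 2: the fiber of $\Gamma\to T$ has dimension at most $\beta$ at $o$.} Suppose not. Then the fiber of $\wt T$ over $t$ has an irreducible component $\Phi$ which meets $F$, and on which $\beta+1$ of the $b_j$, $j\in J$, are independent. At a general point of $\Phi$ near $F$, the corresponding $q_j$ map to the punctured branches $Z_i^*=Z_i\setminus\{P\}$. Since $\beta=\sum(m_i-1)$, some $Z_i^*$ receives $m_i$ of them. Let $I$ be the set of these $m_i$ indices.

Let $\Phi'\subset\Phi$ be the set where all $q_j$, $j\in I$, lie in the $G$-part and map to $Z_i^*$. It is open and closed in the preimage of $(D_0^*)^I$. As $\Phi$ is compact, the map $\Phi'\to(Z_i^*)^I$ is proper. Its image is an analytic subset with nonempty interior in a connected manifold, so the map is onto.

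Choose a point of $\Phi'$ over a diagonal point $(P',\dots,P')$. The points of the limit curve over $P'$ have total degree $m_i$ over $\Sigma$, and they absorb at least $m_i$ ramification points. By \eqref{eqn: critical}, one of them is singular. Lemma \ref{lem: bubble}, applied to $(t,P')$, gives a degenerate pair of thickness less than $m_i\leq\mu$. This contradicts the choice of $\mu$.

We record a consequence. Suppose that $W\subset U$ is an analytic set through $o$, and that every point of $W$ is the center of an arc along which $S$ has a singular limit. Near $o$, the resulting degenerate pairs have thickness $\mu$. So the map $W\to T$ has rank at most $g-c$, and its fibers near $o$ have dimension at most $\beta$. Hence
\begin{equation}\label{eqn: upper}
c\leq\operatorname{codim}_oW+\beta .
\end{equation}

\smallskip
\emph{Step 3: $\gamma\leq1$.} Let $\xi$ be a general linear combination of $x-x(P)$ and $z-z(P)$. Shrink $D_0$ so that $\xi$ and $d\xi$ vanish nowhere on the $Z_i^*$ or their outer boundaries, and then shrink $U$. The function $\xi$ maps a part of $S$ properly onto a fixed small disc, with degree $M$.

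Away from $P$, the sheets of $S$ converge to the $Z_i$ as we approach $o$. So the critical values of $\xi$ on $S$ tend to $0$. By \eqref{eqn: critical}, there are $m\geq M$ of them, counted with multiplicity. Their symmetric functions are bounded on $U^\circ$, so they define a holomorphic map $U\to\mathrm{Sym}^m\cc$.

The divisors with a point of multiplicity at least $M$ form a subvariety of codimension $M-1$ in this smooth space. Its preimage $W$ contains $o$ and has codimension at most $M-1$ there. By \eqref{eqn: critical}, the limits of $S$ over $W$ are singular. Now \eqref{eqn: upper} and Proposition \ref{prop: rho} give
$$M-2+\gamma+(h-3)\beta\leq\rho\leq c\leq M-1+\beta .$$
Since $h\geq4$, we conclude that $\gamma\leq1$.

\smallskip
\emph{Step 4: an equation for a divisor.} Cap each boundary circle of $S$ with a disc. This extends $S\to D_0$ to a compact cover $\widehat S\to\mathbb P^1$ with no new branching except over $\infty$. Each of the $L$ points over $\infty$ has finitely many preferred local coordinates $w=(x-x(P))^{-1/e}$, where $e$ is its ramification index. These coordinates identify disjoint neighborhoods of the $L$ points with discs, whose radii tend to infinity as we approach $o$.

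If $\gamma=0$, then $L\geq2$. Take two points over $\infty$, with preferred coordinates $w_1,w_2$ and radii $R_1,R_2$. Let $\phi$ be a function of degree one on $\widehat S$ with its zero at the first point and its pole at the second. Write $\phi=\alpha_1w_1+\cdots$ and $1/\phi=\alpha_2w_2+\cdots$. The number $\alpha_1\alpha_2$ is nonzero and independent of $\phi$. Koebe's quarter theorem gives $|\alpha_1\alpha_2|\leq16/(R_1R_2)$.

If $\gamma=1$, take one point over $\infty$, with preferred coordinate $w_1$ and radius $R_1$. Consider the holomorphic form on $\widehat S$ which equals $dw_1$ at this point. By Koebe's theorem, its nonzero periods have absolute value at least $R_1/2$. So the discriminant $g_2^3-27g_3^2$ of its period lattice, which is nonzero, tends to $0$ as $R_1\to\infty$.

In either case, let $\tau$ be the product of these numbers over all choices of points and preferred coordinates. It is holomorphic and bounded on $U^\circ$, so it extends to $U$, and $\tau(o)=0$. Along an arc on which $S$ has a smooth limit, $\widehat S$ has a smooth limit too, and $\tau$ does not tend to zero. So we may take $W=\{\tau=0\}$ in \eqref{eqn: upper}, and we obtain
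$$(h-1)\beta\leq\rho\leq c\leq1+\beta .$$
Thus $\beta=0$. Since $\rho\geq1$, we have $\rho=c=1$. By the last assertion of Proposition \ref{prop: codim}, $\sigma$ does not vanish identically on $\wt N$. The map $T\to\ol V$ has discrete fibers where $\sigma\neq0$, so the image of $\wt N$ in $\partial V$ has dimension $g-1$.
\end{proof}

\subsection{The boundary divisors}

\begin{lem}\label{lem: divisors}
Let $N\subset\partial V$ be an irreducible divisor of $\ol V$. Let $Y$ be its general member, and let $C_0$ be a singular limit curve over $Y$. Then $Y$ is reduced, and its components $Y_1,\dots,Y_l$ are general members of components $V_1,\dots,V_l$ of Severi varieties of the corresponding ranks. Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] The curve $Y$ is nodal, the dual graph of $C_0$ is a cycle of length $l\geq1$, and $N$ is the closure of the image of $V_1\times\cdots\times V_l$.
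\item[(B)] We have $l\in\{2,3\}$, and the geometric genera of the $Y_i$ add up to $g$. The curve $C_0$ has one singular point. It joins one smooth branch of each $Y_i$, and these branches are tangent if $l=2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Y$ were nonreduced, then by Riemann--Hurwitz the genera of the components of $Y_{\rm red}$ would add up to at most $g-(h-1)$. This contradicts Lemma \ref{lem: dimension}. So $C_0$ is a partial normalization of $Y$, and we have
$$T_YN\subset \hh^0(K_{\wt C})\subset \hh^0(\omega_{C_0}),$$
with total codimension $1$. If the first inclusion is an equality, then $Y$ is nodal by Lemma \ref{lem: dimension}. The dual graph of $C_0$ has first Betti number $1$, and it has no disconnecting edge by Remark \ref{rmk: separating}. This is case (A).

Suppose that the second inclusion is an equality. Then at each singular point $Q$ we have $\delta=L-1$, and the branches lie on distinct components. Use the trivial rescaling. By \eqref{eqn: point}, $T_YN$ consists of admissible forms. By Proposition \ref{prop: rho}, it is exactly the space of admissible forms, and $M\leq3$. If $M=3$ and $L=2$, admissibility would impose at least $4-2=2$ conditions, by Remark \ref{rmk: gonality}. So all $k_j$ equal $1$, and $L\in\{2,3\}$.

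Thus $T_YN$ is the set of $\eta$ for which $(\eta(Q_j))_j$ lies in the span of $dx$ and $dy$, and this span is a hyperplane. For $L=2$, this means that the branches are tangent. The span surjects onto each coordinate, so $N$ dominates each $V_i$. Two different singular points would define different hyperplanes, by Remark \ref{rmk: gonality}. Hence $Q$ is unique and $l=L$, which is case (B).
\end{proof}

\begin{rmk}\label{rmk: unramified}
In case (B), the branches at the singular point are unramified over $\Sigma$. Indeed, on a ramified branch, \eqref{eqn: variation} shows that the congruence \eqref{eqn: point} holds modulo $u^2du$. If $l=2$, then one branch is ramified only if both are. For either value of $l$, ramification would thus impose at least $4-2=2$ conditions on $T_YN$.
\end{rmk}

\subsection{Proof of Claim \ref{claim: key}} We use induction on $n$; for $n=1$ there are no components with $r>0$. By Theorem \ref{thm: purity}, there is a divisor $N$ as in Lemma \ref{lem: divisors}. If $l=1$, then $V=V(Y,\{e\})$, where $e$ is the node of $C_0$. So assume $l\geq2$.

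\smallskip
\emph{Case 1: the normalization of some component, say $Y_1$, is ramified over $\Sigma$.} By induction, $V_1=V(Y_1',\{e\})$, and we may take $Y_1'$ general in its component. We first find a curve
$$Y'=Y_1'\cup Y''\in N,\qquad e\notin Y'',$$
which is a limit of members of $N$ that are smooth near $e$. In case (A), take for $Y''$ a union of general members of $V_2,\dots,V_l$.

In case (B), let $p\in\Sigma$ be the point under the singular point. Consider the unions of members of $V_1,\dots,V_l$ which have a tangency or a triple point as in (B). They form a family of dimension at most $g-1$, by Lemma \ref{lem: dimension}. So $N$ is a component of its closure, and since $Y$ is general in $N$, every irreducible family of such unions through $Y$ lies in $N$.

We construct such a family. Move $Y_1$ freely in $V_1$, together with its distinguished point over $p$. Translate $Y_2\cup\dots\cup Y_l$ by any form $\zeta\in \hh^0(K_\Sigma)$ which preserves the incidence, and also the tangency if $l=2$. By Remark \ref{rmk: unramified}, this prescribes the restriction of $\zeta$ to $p$ or to $2p$. Now let $Y_1$ tend to $Y_1'$ along the branch which smooths $e$. The nodes and branch points of the general curve $Y_1'$ do not lie over $p$, by \eqref{eqn: point}, \eqref{eqn: ram} and Remark \ref{rmk: gonality}. So the prescribed restriction has a finite limit. By Remark \ref{rmk: gonality}, the value of $\zeta$ at the point under $e$ remains free. A general choice of $\zeta$ gives $Y'$.

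Near $Y'$, the curves which are singular near $e$ form a hypersurface in $A$. By construction, some local branch of $\ol V$ at $Y'$ is not contained in it. The intersection of this branch with the hypersurface is a piece of a divisor $N'\subset\partial V$, along which the limit curve retains the node near $e$. The two branches at this node belong to the same irreducible component, since otherwise $Y_1'$ would occur twice in $Y'$. By Lemma \ref{lem: divisors}, $N'$ is in case (A) with $l=1$, and we are done.

\smallskip
\emph{Case 2: all the normalizations are \'etale over $\Sigma$.} We show that $V$ is standard. In case (B) we have $r=2(l-1)\leq4$, and Remark \ref{rmk: small r} applies. In case (A) we have $r=2l\leq2n$. Let $\theta$ be the type of $V$. By Remark \ref{rmk: small r} and Lemma \ref{lem: dominant}, it suffices to show that $V$ and $V_g^\theta$ are both dominant.

Near a node $e$ with unramified branches, the nearby spectral curves have equations
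$$(y-m(x))^2=\kappa(x)^2\big((x-x_e)^2-\tau_e\big),\qquad\kappa_e:=\kappa(x_e)\neq0 .$$
The branch points are $x_e\pm\sqrt{\tau_e}$. So dominance means that the $2l$ functions $x_e,\tau_e$ attached to the smoothed nodes are independent. On $\{\tau_e=0\}$, the differential $dx_e$ is a nonzero multiple of $\eta(q_e)-\eta(q'_e)$, and $2\kappa_e$ is the difference of the slopes of the two branches.

For $V_g^\theta$, the $\tau_e$ are part of a coordinate system on the germ described in \S\ref{ssec: smoothing}. The $x_e$ are independent on their common zero locus, by Lemma \ref{lem: monodromy}. So $V_g^\theta$ is dominant.

For $V$, the $l$ vanishing cycles are homologous up to sign. The period of $y\,dx$ over the cycle at $e$ is $\pm\pi i\,\kappa_e\tau_e+O(\tau_e^2)$. Let $\Pi$ be the common period. On the smooth germ of \S\ref{ssec: smoothing}, we then have $N=\{\Pi=0\}$, and each $\tau_e/\Pi$ is a unit which restricts to $\pm1/(\pi i\kappa_e)$ on $N$.

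Each component of $\wt C$ contains exactly two of the points $q_e,q_e'$. By Remark \ref{rmk: gonality}, the $1$-jets of $\eta\in T_YN=\hh^0(K_{\wt C})$ at all these points can be prescribed freely. So the functions $x_e,\kappa_e$ are independent on $N$. It follows that $x_e$, $\tau_e/\Pi$ and $\Pi$ are independent on $V$, and hence so are $x_e$ and $\tau_e$. Thus $V$ is dominant.

This proves Claim \ref{claim: key}, and with it Theorem \ref{thm: main}. \qed

\end{document}
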